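\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\w}{\mathsf w}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Klein-Gordon decay with a cubic coefficient in $L^p$]{Sharp decay for the 1D Klein-Gordon equation with a cubic coefficient in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider small solutions of $(\Box+1)u=\alpha_0u^2+(\beta_0+\beta(x))u^3$ on the line. We prove the free decay rate $t^{-1/2}$ and modified scattering for every $\beta\in L^p$, $1\le p<\infty$. No smoothness, weight or smallness is required of $\beta$. The range of $p$ is optimal: the decay estimate fails for a smooth coefficient which is $O(1/\log|x|)$ together with all its derivatives.
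\end{abstract}
\maketitle

\section{Introduction}

This paper is about the decay of small solutions of one dimensional Klein-Gordon equations in which the strength of the cubic term depends on position. Such equations are models for perturbations of kinks. We ask how little can be assumed about the coefficient.

Free waves on the line decay like $t^{-1/2}$, so quadratic and cubic terms are of long range. For constant coefficients Delort \cite{D} proved that the rate persists and that the phase acquires a logarithmic correction; see also \cite{LS1,HN2}. The basic tools are Shatah's normal form \cite{Sh} and the boost $Z=t\partial_x+x\partial_t$ used by Klainerman \cite{K}. A variable coefficient is an obstacle because $Z\beta=t\beta'$.

Lindblad and Soffer \cite{LS2} and Sterbenz \cite{St} overcame this obstacle for
\begin{equation}\label{eq}
\partial_t^2u-\partial_x^2u+u=F:=\alpha_0u^2+(\beta_0+\beta(x))u^3,\qquad (u,\partial_tu)|_{t=1}=(u_0,u_1).
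\end{equation}
For Schwartz $\beta$ and small compactly supported data they proved $|u|\lesssim(1+\rho)^{-1/2}$, where $\rho=|t^2-x^2|^{1/2}$. Lindblad, L\"uhrmann and Soffer \cite{LLS1,LLS2} then obtained the rate $t^{-1/2}$ and the asymptotics without compact support. The weakest hypothesis on $\beta$ that we know of is the condition $\jb x^3\beta\in H^1$ of \cite{LLS2}. That paper takes $\alpha_0=0$ and remarks that $\alpha_0$ can be included. It also treats variable quadratic coefficients, as does \cite{GP}; we do not consider these.

All these results use that $\beta$ is concentrated near the origin. We show that neither localization nor regularity is needed. Coefficients and data are real throughout, and the solution is the unique one that is bounded on finite time intervals.

\begin{thm}\label{main}
Let $\alpha_0,\beta_0\in\R$, $1\le p<\infty$ and $\beta\in L^1(\R)+L^p(\R)$. There are $\ep_0,\delta,C>0$, depending only on $\alpha_0,\beta_0,p$ and $\|\beta\|_{L^1+L^p}$, such that if
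\[
\ep:=\|\jb xu_0\|_{H^2}+\|\jb xu_1\|_{H^1}\le\ep_0,
\]
then the solution of \eqref{eq} is global and
\begin{equation}\label{decay}
\|u(t)\|_{L^\infty}\le C\ep\,t^{-1/2},\qquad t\ge1.
\end{equation}
Moreover there is a continuous function $a$, vanishing outside $(-1,1)$, with $|a|\le C\ep$, such that uniformly in $x$
\begin{equation}\label{asym}
u=t^{-1/2}\Re\Big[a(x/t)\exp\Big(i\rho-i\mu\frac\rho t|a(x/t)|^2\log t\Big)\Big]+O(\ep t^{-1/2-\delta}),
\end{equation}
where $\mu=\frac38\beta_0+\frac5{12}\alpha_0^2$.
\end{thm}

For instance, any measurable $\beta$ with $|\beta(x)|\lesssim\jb x^{-c}$ for some $c>0$ is allowed. The proof shows that $|a|$ is within $O(\ep^2)$ of its value for the free equation, so the rate in \eqref{decay} is sharp. The theorem is false for $p=\infty$, even for smooth coefficients that tend to zero.

\begin{thm}\label{counter}
Let $\alpha_0=\beta_0=0$. There is $\beta\in C^\infty(\R)$, with $|\beta^{(n)}(x)|\le C_n/\log(2+|x|)$ for all $n\ge0$, such that
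\[
\sup_{t\ge1}t^{1/2}\|u(t)\|_{L^\infty}=\infty
\]
for a dense $G_\delta$ set of data in a ball about $0$ in the data space of Theorem \ref{main}. This set contains arbitrarily small $C_c^\infty$ data.
\end{thm}

Together these theorems settle the question in the Lebesgue scale. We do not locate the finer threshold, which lies between power decay and $1/\log|x|$.

\subsection{A model computation}
The following heuristic explains both theorems and is not used in the proofs. Insert an outgoing wave $t^{-1/2}\Re(e^{i\rho}a(x/t))$ into $\beta u^3$. By stationary phase in $t$, the wave of frequency $k$ is partly reflected, with amplitude proportional to
\[
|a|^2a\int_1^\infty e^{-2ikx}\,\frac{\beta(x)}x\,dx.
\]
This integral lies in $H^1_k$ only if $\beta\in L^2(1,\infty)$, so in general we cannot hope to control a full boost. If $\beta\in L^p$, $2\le p<\infty$, it lies in $H^s_k$ for $s<\frac12+\frac1p$, which still makes it bounded. If $\beta=\cos(2k_0x)/\log x$ for large $x$, it diverges at $k=k_0$.

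We therefore work with slightly more than half a boost. The main new estimate, Proposition \ref{key}, controls half a boost for a coefficient that is merely bounded. It uses that $\beta$ commutes with $\partial_t$: half a \emph{time} derivative of $e^{-i\rho}$ times the complexified solution is converted, by averaging in $x$, into half a frequency derivative of the output. The mechanism is similar to velocity averaging \cite{GLPS}.

The rest of the scheme is borrowed. Combining a slowly growing weighted norm with an asymptotic ODE goes back to \cite{HN1,D,LS1,KP}, and weights of order just above $\frac12$ appear in \cite{HN1}. The integrable part of $\beta$ is handled by dual local smoothing \cite{KPV}; compare \cite{CP}.

\subsection{The bootstrap argument for Theorem \ref{main}}
Let $\hat f(\xi)=\int e^{-ix\xi}f\,dx$, $\omega=\jb\xi$, $\Lambda=\jb D$ and $\|\cdot\|_q=\|\cdot\|_{L^q}$. Let $P_N=\varphi_N(\Lambda)$, $N=1,2,4,\dots$, be a dyadic partition of unity, where $\varphi_N=\varphi(\cdot/N)$ and $\varphi$ is supported in $[\frac12,2]$. The even cutoff $\chi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. Fix
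\[
\gamma=\frac1{24p},\qquad 0<\delta\ll\eta\ll\gamma,\qquad s=\frac12+\eta,\qquad k_+=\frac32+\frac\eta2,
\]
choosing first $\eta$ and then $\delta$. Define
\[
\|f\|_{X^k}=\|\jb x^s\Lambda^kf\|_2,\qquad \|f\|_X=\|f\|_{X^{21/20}}+\sup_NN^{k_+}\|P_Nf\|_1 .
\]
Since $s>\frac12$, we have $X^{k_+}\subset X$. The amplitude associated with a profile $f$ is
\[
\mathcal Af(y)=\frac{e^{i\pi/4}}{\sqrt{2\pi}}\,(\omega^{3/2}\hat f)\Big(\frac{-y}{\sqrt{1-y^2}}\Big)\quad(|y|<1),\qquad \mathcal Af(y)=0\quad(|y|\ge1).
\]

Suppose first that $\beta,u_0,u_1\in C_c^\infty$, so that all norms below are finite and continuous in time. Put $U=u-i\Lambda^{-1}\partial_tu$. Then $u=\Re U$ and $(\partial_t-i\Lambda)U=-i\Lambda^{-1}F$. In Section \ref{secnf} we construct a quadratic correction $Q$ such that
\[
W=U+Q,\qquad f=e^{-it\Lambda}W
\]
satisfy $\|f(1)\|_X\lesssim\ep$ and $\partial_tf=e^{-it\Lambda}\N$. Here $\N=\N_0+\N_\beta$ is at least cubic, and $\N_\beta$ consists of the terms containing $\beta$. Let $\ep\le\ep_1\ll1$ and assume
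\begin{equation}\label{boot}
t^{1/2}\|U(t)\|_\infty+t^{-\delta}\|f(t)\|_X\le\ep_1,\qquad1\le t\le T_*.
\end{equation}
Through Section \ref{secvar}, $T\ge1$ is dyadic, $T\le T'\le\min(2T,T_*)$, and $t\in[T,T']$ unless stated otherwise. Under \eqref{boot} we prove the following.

\begin{prop}\label{pA}
$\big\|\int_T^{T'}e^{-it\Lambda}\N_0\,dt\big\|_X\lesssim\ep_1^3T^\delta$.
\end{prop}
\begin{prop}\label{pB}
$\big\|\int_T^{T'}e^{-it\Lambda}\N_\beta\,dt\big\|_X\lesssim\ep_1^3T^{-\gamma/2}$.
\end{prop}
\begin{prop}\label{pC}
With $\Theta=\mu\omega^2|\hat f|^2/2\pi$,
\begin{gather}
\big|U(t,x)-t^{-1/2}e^{i\rho}\mathcal Af(t)(x/t)\big|\lesssim t^{-1/2-2\delta}\big(\|f(t)\|_X+\ep_1^2\big),\label{C1}\\
\big\|\omega^{3/2}\big(\hat f(T')-e^{-i\Theta(T)\log(T'/T)}\hat f(T)\big)\big\|_\infty\lesssim\ep_1^3T^{-\delta}.\label{C2}
\end{gather}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Summing over $T$ gives $\|f(t)\|_X\lesssim\ep+\ep_1^3t^\delta$ and $\|\omega^{3/2}\hat f(t)\|_\infty\lesssim\ep+\ep_1^3$. By \eqref{C1}, the left side of \eqref{boot} is $\lesssim\ep+\ep_1^2$. Taking $\ep_1$ to be a large multiple of $\ep$, we get \eqref{boot} for all $t$ by continuity. By \eqref{C2}, $\Theta(t)$ converges uniformly to some $\Theta_\infty$ at the rate $t^{-\delta}$. By \eqref{C2} again, $\omega^{3/2}e^{i\Theta_\infty\log t}\hat f(t)$ converges uniformly at the same rate, say to $\omega^{3/2}\hat f_\infty$. Now \eqref{C1} gives \eqref{asym} with $a=\mathcal Af_\infty$.

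In general, approximate $\beta$ and the data by $C_c^\infty$ functions. The fundamental solution $\frac12J_0(\rho)\1_{|x|<t}$ is bounded and $\beta$ is uniformly locally integrable. Gronwall's inequality in $L^\infty$ therefore gives uniqueness, and uniform convergence of the approximate solutions on finite time intervals. Their amplitudes $\mathcal Af(t)$ are precompact in $C[-1,1]$ for each fixed $t$, by the bound in $X$. Since the rates above are uniform, the functions $\Theta_\infty$, and then the functions $a$, are precompact too. Thus \eqref{decay} and \eqref{asym} pass to the limit along a subsequence.
\end{proof}

\section{Energy estimates and function spaces}

We write $S=[T,T']\times\R$ and $\w=\jb{x/T}$. The notation $A\lessapprox B$ means $A\lesssim T^{C\eta}B$, where the constant $C$ in the exponent is absolute. Cutting the $L^p$ part of $\beta$ at height $T^{-\gamma}$ gives
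\begin{equation}\label{split}
\beta=\beta_1+\beta_\infty,\qquad\|\beta_1\|_1\lesssim T^{1/24},\qquad\|\beta_\infty\|_\infty\le T^{-\gamma}.
\end{equation}
We call the case $T=1$ the fixed splitting.

\subsection{Energy estimates}
\begin{lem}\label{energy}
Let $d=1+(|x|-t)_+$. For all $t\ge1$,
\[
\|d\,(u,\partial_tu,\partial_xu)\|_2+\|d\,u\|_\infty\lesssim\ep,\qquad\sup_x\int_t^{t+1}|\partial_tu|^2dt'\lesssim\ep^2.
\]
Consequently $\|\w\Lambda U\|_2\lesssim\ep$ and $\w|u|\lesssim\ep_1T^{-1/2}$ on $S$.
\end{lem}
\begin{proof}
Near zero the conserved energy is equivalent to the squared $H^1\times L^2$ norm. This gives global existence and the unweighted bound. Apply that bound to the data cut off to $|x|\ge R/2$. By finite speed of propagation, the energy norm of $u(t)$ on $|x|\ge t+R$ is bounded by that of the data on $|x|\ge R/2$. Multiply by $R$, square sum over dyadic $R\ge1$, and use Sobolev's inequality.

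By d'Alembert's formula for $\Box u=F-u$ on $[t,t+1]$, $\partial_tu$ is a sum of two travelling waves of $L^2$ norm $O(\ep)$ and of integrals of $F-u$ over null segments of bounded length. These integrals are $O(\ep)$, which proves the second estimate. The consequences follow from \eqref{boot} and from $d\gtrsim|x|$ for $|x|\ge4T$.
\end{proof}

\begin{lem}\label{deriv}
$\|\Lambda^\eta U\|_\infty\lessapprox\ep_1T^{-1/2}$ and $\|\Lambda^{5/8}U\|_\infty\lesssim\ep_1T^{-1/12}$.
\end{lem}
\begin{proof}
The first bound follows from $\|P_NU\|_\infty\lesssim\ep_1\min(T^{-1/2},N^{-1/2})$. For the second, use the fixed splitting. By Lemma \ref{energy} and \eqref{boot}, $\beta_1u^3$ has total variation $O(\ep_1\log2T)$ on $[1,t]$ as an $L^1$-valued function, and $F-\beta_1u^3$ has total variation $O(\ep_1T^{1/2})$ as an $L^2$-valued function. Integrating by parts in time in Duhamel's formula gives
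\[
\|P_NU\|_\infty\lesssim\ep_1\big(N^{-3/2}T^{1/2}+N^{-1}\log2T\big).
\]
Use this for $N\ge T^{2/3}$ and \eqref{boot} for smaller $N$.
\end{proof}

\subsection{Linear estimates}
The operators $e^{\pm it\Lambda}$ are uniformly bounded on $L^2(\w^2dx)$, because $xe^{it\Lambda}=e^{it\Lambda}(x-tD/\Lambda)$.

\begin{lem}\label{crude}
$\|e^{-it\Lambda}g\|_X\lesssim T^s\|\w\Lambda^{8/5}g\|_q$ for $q=1,2$.
\end{lem}
\begin{proof}
Since $\jb x^s\le T^s\w$, we have $\|e^{-it\Lambda}g\|_{X^k}\lesssim T^s\|\w\Lambda^kg\|_2$. This settles $q=2$. It also settles the $X^{21/20}$ norm for $q=1$, since $\Lambda^{-11/20}$ maps $L^1$ to $L^2$, with or without the weight. Finally the kernel of $P_Ne^{-it\Lambda}$ has $L^1$ norm $O(T^{1/2})$. This follows from $\|\check m\|_1^2\lesssim\|m\|_2\|m'\|_2$, after removing the translation $e^{-it|\xi|}$ on each half line if $N\ge4$.
\end{proof}

For functions of one variable put
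\[
[G]=\sup_{h>0}h^{-1/2}\|G(\cdot+h)-G\|_2 .
\]
Then $N^{1/2}\|\hat G\|_{L^2(N/2,2N)}\lesssim[G]$, and by interpolation
\begin{equation}\label{interp}
\|G\|_{H^s}\lesssim(\|G\|_2+[G])^{1-2\eta}\|G\|_{H^1}^{2\eta}.
\end{equation}
Since $|z-z'|^2\le2\big||z|z-|z'|z'\big|$ for complex numbers, we also have
\begin{equation}\label{var}
[G]^2\le2\operatorname{Var}(|G|G).
\end{equation}

We will often \emph{separate variables}. If $\Omega$ takes values in $I=[\Omega_0,\Omega_1]$, then
\[
r(\Omega,\xi)=r(\Omega_0,\xi)+\int_I\1_{\Omega'<\Omega}\,\partial_\Omega r(\Omega',\xi)\,d\Omega'.
\]
Suppose $\Omega$ depends only on the physical variables and $\xi$ is a dual variable. Then a Fourier integral containing $r(\Omega,\xi)$ can be estimated in $L^2$ as if $\Omega$ were constant, provided $|I|\partial_\Omega r$ obeys the same bounds as $r$.

\section{Quadratic normal forms}\label{secnf}

\subsection{The correction}
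Write $U^+=U$, $U^-=\bar U$, $\xi=\xi_1+\xi_2$ and $\omega_j=\jb{\xi_j}$. For $\iota\in\{\pm\}^2$ let $B_\iota$ be the bilinear multiplier with symbol
\[
\frac{\alpha_0}{4\omega\Phi_\iota},\qquad\Phi_\iota=\iota_1\omega_1+\iota_2\omega_2-\omega,
\]
normalized so that the symbol $1$ gives the product. Set
\[
Q=\sum_\iota B_\iota(U^{\iota_1},U^{\iota_2}),\qquad\widetilde B(U,G)=-2i\sum_\iota\iota_2B_\iota(U^{\iota_1},\Lambda^{-1}G).
\]
Then $(\partial_t-i\Lambda)Q=i\alpha_0\Lambda^{-1}u^2+\widetilde B(U,F)$. Hence $(\partial_t-i\Lambda)W=\N_0+\N_\beta$, with
\[
\N_0=-i\beta_0\Lambda^{-1}u^3+\widetilde B(U,\alpha_0u^2+\beta_0u^3),\qquad\N_\beta=-i\Lambda^{-1}(\beta u^3)+\widetilde B(U,\beta u^3).
\]

Call a multilinear operator \emph{admissible} if it has the form $\int\prod_jg_j(x-z_j)\,dK(z)$ with $\int\jb z\,d|K|<\infty$. Such operators obey H\"older's inequality, with the weight $\w$ placed on any one factor. Their symbols form a normed algebra.

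\begin{lem}\label{adm}
If $0\le c_0<c_1+c_2$ and $c_1,c_2\le1$, then $\Lambda^{c_0}B_\iota(\Lambda^{-c_1}\cdot,\Lambda^{-c_2}\cdot)$ is admissible. In particular $\Lambda^{c_0}\widetilde B(\Lambda^{-c_1}\cdot,\cdot)$ is a sum of admissible operators if $0\le c_0<1+c_1\le2$.
\end{lem}
\begin{proof}
With $\Delta=3+4(\xi_1^2+\xi_1\xi_2+\xi_2^2)$ one has
\[
\Delta/\Phi_\iota=\iota_1\omega_1(1+2\xi_2\xi)+\iota_2\omega_2(1+2\xi_1\xi)-\omega(1-2\xi_1\xi_2)+2\iota_1\iota_2\omega_1\omega_2\omega .
\]
So the symbol is a sum of terms $m_0(\xi)m_1(\xi_1)m_2(\xi_2)/\Delta$, where the $m_j$ are classical symbols of the nonnegative orders $c_0$, $1-c_1$, $1-c_2$. Decompose $1/\Delta$ dyadically in $|(\xi_1,\xi_2)|$. The piece at scale $N$ has norm $O(N^{-2})$ in the algebra. A symbol of order $c\ge0$ cut off to frequencies $O(N)$ has norm $O(N^c\log2N)$. The sum over $N$ converges.
\end{proof}

Take $(c_0,c_1,c_2)=(\frac34,0,1)$ and use the fixed splitting. Each term of $\Lambda^{3/4}\N$ is then of the form $g_1+g_2$ with
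\[
\|\w g_1\|_1+\|g_2\|_\infty+T^{-1/2}\|\w g_2\|_2\lesssim\ep_1^3T^{-3/2}.
\]
Therefore, term by term,
\begin{equation}\label{Nb}
\|\w\Lambda^{1/20}\N\|_2\lesssim\ep_1^3T^{-1},\qquad\|\N\|_{L^2+L^\infty}\lesssim\ep_1^3T^{-3/2}.
\end{equation}
The choices $(0,0,\eta)$ and $(1,1,\eta)$, Lemma \ref{deriv}, and the equation for $Q$ give
\begin{equation}\label{Qb}
\|Q\|_\infty\lessapprox\ep_1^2T^{-1},\qquad\|\w\Lambda Q\|_2+\|\partial_tQ\|_2\lessapprox\ep_1^2T^{-1/2}.
\end{equation}
The choice $(\frac74,1,1)$ gives $\|\jb x\Lambda^{7/4}Q(1)\|_2\lesssim\ep^2$, so $\|f(1)\|_X\lesssim\ep$.

\subsection{Estimates for the constant coefficient terms}
\begin{proof}[Proof of Proposition \ref{pA}]
For functions on $S$ let
\[
\|H\|_{Y_0}=T^{-1/2}\|H\|_{L^2(S)},\qquad\|H\|_{Y_1}=\|(\partial_tH,\partial_xH,ZH)\|_{Y_0}+\sup_t\|\w H\|_2,
\]
and let $Y=(Y_0,Y_1)_{s,2}$ be the real interpolation space. If $g=\int_T^{T'}e^{-it\Lambda}H\,dt$, then
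\[
\omega\partial_\xi\hat g=e^{-it\omega}\widehat{xH}\Big|_T^{T'}-\int_T^{T'}e^{-it\omega}\widehat{ZH}\,dt.
\]
Thus $\|\jb x\Lambda g\|_2\lesssim T\|H\|_{Y_1}$. Also $\|g\|_2\le T\|H\|_{Y_0}$, and interpolation of weighted Sobolev spaces gives
\begin{equation}\label{duh}
\|g\|_{X^s}\lesssim T\|H\|_Y.
\end{equation}

Next, an admissible $n$-linear operator $\mathcal T$ satisfies
\begin{equation}\label{tame}
\|\mathcal T(V^\pm,\dots,V^\pm)\|_Y\lesssim\|V\|_{L^\infty(S)}^{n-1}\|V\|_Y.
\end{equation}
Indeed, in any decomposition $V=V^\flat+V^\sharp$ we may replace $V^\flat$ by its pointwise projection onto the disc of radius $\|V\|_{L^\infty(S)}$. The projection is $1$-Lipschitz, so this increases neither $\|V^\flat\|_{Y_1}$ nor $\|V-V^\flat\|_{Y_0}$. Translation by $z$ in $x$ has norm $O(\jb z)$ on $Y_1$. By H\"older's inequality and the Leibniz rule, $\|\mathcal T(V)-\mathcal T(V^\flat)\|_{Y_0}$ and $\|\mathcal T(V^\flat)\|_{Y_1}$ are bounded by $C\|V\|_\infty^{n-1}$ times $\|V^\sharp\|_{Y_0}$ and $\|V^\flat\|_{Y_1}$ respectively. This proves \eqref{tame}.

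Now let $g=\Lambda^{1/20}f$ and $g^\flat=\chi(x/R)g$, $R\ge1$. We have
\[
Ze^{it\Lambda}g^\flat=ie^{it\Lambda}x\Lambda g^\flat+xe^{it\Lambda}\partial_tg^\flat,
\]
and the last term is $O(\ep_1^3)$ in $L^2_x$ by \eqref{Nb}. Together with $\|\w\Lambda W\|_2\lesssim\ep_1$ this gives
\[
\|e^{it\Lambda}(g-g^\flat)\|_{Y_0}+R^{-1}\|e^{it\Lambda}g^\flat\|_{Y_1}\lesssim\big\|\min(1,\jb x/R)(g,\partial_xg)\big\|_{Y_0}+\ep_1/R .
\]
Squaring and integrating against $R^{2s-1}dR$, we find $\|\Lambda^{1/20}W\|_Y\lesssim\ep_1T^\delta$.

By Lemma \ref{adm}, $\Lambda^{1/20}Q$ is an admissible quadratic expression in $V=\Lambda^{1/20}U$, and $\|V\|_\infty\lesssim\ep$. By \eqref{tame} it can be absorbed, so $\|U\|_Y\lesssim\|V\|_Y\lesssim\ep_1T^\delta$. Finally $\Lambda^{1-\eta/2}\N_0$ is a sum of admissible cubic and quartic expressions in $U$, so its $Y$ norm is $O(\ep_1^3T^{\delta-1})$. Since $1-\eta/2+s=k_+$, \eqref{duh} gives the required bound in $X^{k_+}$.
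\end{proof}

\section{Decay estimates}

We deduce Proposition \ref{pC} from Propositions \ref{pA} and \ref{pB}. Let $R=T^c$, with $c>0$ a small absolute constant, and put $f^\circ=\chi(D/R)\chi(x/R)f$. Then
\[
\|f^\circ\|_X+R^{1/2}\|f-f^\circ\|_2+R^\eta\|f-f^\circ\|_1+R^{-n}\|\partial_\xi^n\hat f^\circ\|_\infty\lesssim_n\|f\|_X .
\]

\begin{proof}[Proof of \eqref{C1}]
By van der Corput's lemma,
\begin{equation}\label{disp}
t^{1/2}\|e^{it\Lambda}g\|_\infty+\|\mathcal Ag\|_\infty\lesssim\sum_NN^{3/2}\|P_Ng\|_1.
\end{equation}
For $g=f-f^\circ$ the right side is at most
\[
C\sum_N\min(N^{3/2}R^{-\eta},N^{-\eta/2})\|f\|_X\lesssim R^{-\eta^2/4}\|f\|_X.
\]
On the support of $\hat f^\circ$ we have $\omega''\gtrsim R^{-3}$. Stationary phase therefore gives
\[
e^{it\Lambda}f^\circ=t^{-1/2}e^{i\rho}\mathcal Af^\circ(x/t)+O(R^Ct^{-3/2}\|f\|_X).
\]
The term $Q=W-U$ is bounded by \eqref{Qb}.
\end{proof}

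\begin{proof}[Proof of \eqref{C2}]
We first prove an $L^2$ estimate. Let $\N_3(U)$ be the cubic part of $\N_0$ and let $W^\circ=e^{it\Lambda}f^\circ$. By admissibility, \eqref{Qb} and \eqref{disp},
\[
\|\N_0-\N_3(W^\circ)\|_2\lesssim\ep_1^3T^{3\delta-1}R^{-1/2}.
\]
The Fourier transform of $e^{-it\Lambda}\N_3(W^\circ)$ is a sum over $\iota\in\{\pm\}^3$ of integrals over $\xi_1+\xi_2+\xi_3=\xi$, with phases $t(\sum_l\iota_l\omega_l-\omega)$. The symbols and their derivatives are polynomially bounded, and all frequencies are $O(R)$.

Let $j=\sum_l\iota_l$. The only critical point is $\xi_l=\iota_l\xi/j$. It is nondegenerate, and the critical value is $j\jb{\xi/j}-\omega$. Stationary phase applies with an error $O(\ep_1^3T^{3\delta-2}R^C)$. If $j\ne1$, the critical value has modulus $\gtrsim R^{-1}$. We then integrate the leading term by parts in $t$, using $\|\partial_t\hat f^\circ\|_\infty\lesssim\ep_1R^{1/2}/T$, and get $O(\ep_1^3T^{3\delta-1}R^C)$.

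If $j=1$, the Hessian has determinant $-\omega^{-6}$ and signature zero. The sum of the three symbols at their critical points is the coefficient of $e^{ix\xi}$ in $\N_3(e^{ix\xi})$. This coefficient is
\[
-\frac i\omega\Big(\frac38\beta_0+\frac12\alpha_0^2-\frac1{12}\alpha_0^2\Big)=-\frac{i\mu}\omega,
\]
where the two $\alpha_0^2$ terms come from the frequencies $0$ and $2\xi$ of $u^2$. So the leading term is $-i\mu\omega^2|\hat f^\circ|^2\hat f^\circ/2\pi t$.

Replace $f^\circ$ by $f$ and use Proposition \ref{pB}. For some $\nu=\nu(\gamma)>0$ we obtain
\[
\hat f(t)=\hat f(T)-i\int_T^t\Theta\hat f\,\frac{dt'}{t'}+E(t),\qquad\|E(t)\|_2\lesssim\ep_1^3T^{-\nu}.
\]
Here $\Theta$ is real and $|\Theta|\lesssim T^{2\delta}$. Solving the linear equation for $\hat f-E$ gives
\[
\hat f(t)=\exp\Big(-i\int_T^t\Theta\,\frac{dt'}{t'}\Big)\hat f(T)+O_{L^2}(\ep_1^3T^{2\delta-\nu}).
\]
In particular $|\hat f(t)|-|\hat f(T)|$ obeys this error bound, which lets us freeze $\Theta$ at time $T$. Thus $\mathcal E=\hat f(T')-e^{-i\Theta(T)\log(T'/T)}\hat f(T)$ satisfies $\|\mathcal E\|_2\lesssim\ep_1^3T^{4\delta-\nu}$.

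On the other hand, Propositions \ref{pA} and \ref{pB} and the embedding $H^s\subset C^\eta$ give
\[
\|\mathcal E\|_{C^\eta}+\|\omega^{k_+}\mathcal E\|_\infty\lesssim\ep_1^3T^{3\delta}.
\]
Interpolate first between $L^2$ and $C^\eta$, and then between the weights $1$ and $\omega^{k_+}$. This gives \eqref{C2} when $\delta$ is small in terms of $\eta$ and $\nu$.
\end{proof}

\section{Variable coefficient cubic terms}\label{secvar}

Let $\widetilde H(\tau,x)$ denote the Fourier transform of $H(t,x)$ in time, and put
\[
\G H(\xi)=\iint e^{-i(t\omega+x\xi)}H\,dt\,dx=\int e^{-ix\xi}\widetilde H(\omega,x)\,dx,\qquad\G_N=\varphi_N(\omega)\G.
\]
We use the splitting \eqref{split} at time $T$. The main estimate is the following.

\begin{prop}\label{key}
For $N\le T^4$ we have $N^{1/2}[\G_N(\1_S\beta_\infty u^3)]\lessapprox\ep_1^3T^{-\gamma}$.
\end{prop}

\subsection{Reduction to the main estimate}
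\begin{proof}[Proof of Proposition \ref{pB}]
Since $\frac85<1+\frac58$, Lemmas \ref{adm}, \ref{energy} and \ref{deriv} give
\[
\|\w\Lambda^{8/5}\widetilde B(U,\beta_\infty u^3)\|_2\lesssim\ep_1^4T^{-3/2-\gamma},\qquad\|\w\Lambda^{8/5}\widetilde B(U,\beta_1u^3)\|_1\lesssim\ep_1^4T^{-3/2-1/24}.
\]
By Lemma \ref{crude} these terms contribute $O(\ep_1^4T^{\eta-\gamma})$.

It remains to treat $\Lambda^{-1}(\beta u^3)$. By Lemma \ref{energy}, the total variation in $t$ of $\w\1_S\beta_\infty u^3$ in $L^2_x$ is $O(\ep_1^3T^{-\gamma})$, and that of $\w\1_S\beta_1u^3$ in $L^1_x$ is $O(\ep_1^3T^{1/24})$. Integration by parts in $t$ gains a factor $\Lambda^{-1}$. By Lemma \ref{crude}, the frequencies $N>T^4$ therefore contribute $O(\ep_1^3T^{s-8/5+1/24})$. For the other frequencies we estimate the $X^{k_+}$ norm. As $\eta\ll\gamma$, it suffices to show
\begin{equation}\label{suff}
N^{1/2}\|\G_N(\1_S\beta u^3)\|_{H^s}\lessapprox\ep_1^3T^{-\gamma},\qquad N\le T^4.
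\end{equation}

For $G=\G_N(\1_S\beta_\infty u^3)$, the same integration by parts gives $\|G\|_2+T^{-1}\|G\|_{H^1}\lesssim\ep_1^3T^{-\gamma}/N$. So \eqref{interp} and Proposition \ref{key} give \eqref{suff} for this part.

For $\beta_1$, fix $x$ and let $h=\1_{[T,T']}u^3(\cdot,x)$. By Lemma \ref{energy} and \eqref{var},
\[
\w\|h\|_2\lesssim\ep_1^3T^{-1},\qquad\w[h]\lesssim\ep_1^3T^{-3/4},
\]
and the same holds for $th/T$. Splitting at $|\xi|=T^{-1/2}$, we find
\begin{equation}\label{low}
\int|\hat h(\omega)|^2d\xi\lesssim T^{-1/2}\|h\|_1^2+T^{1/2}\|h\|_2^2\lesssim T^{1/2}\|h\|_2^2.
\end{equation}
For $N\ge4$ we have $N^{1/2}\|\varphi_N(\omega)\hat h(\omega)\|_{L^2_\xi}\lesssim[h]$. A $\xi$ derivative of $e^{-ix\xi}\hat h(\omega)$ costs $T\w$. Integrating against $\beta_1(x)\,dx$, we see that $G=\G_N(\1_S\beta_1u^3)$ satisfies
\[
N^{1/2}\big(\|G\|_2+T^{-1}\|G\|_{H^1}\big)\lesssim\ep_1^3T^{-3/4+1/24}.
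\]
This gives \eqref{suff}, because $\gamma<\frac14-\frac1{24}$.
\end{proof}

\subsection{An averaging lemma}
In the rest of this section, $\|\cdot\|$ is the $L^2$ norm in two variables.

\begin{lem}\label{avg}
Let $m(\tau,x)$ be smooth in $\tau$ with values in $L^2_x$, and vanish for $|x|>L$. Suppose that either $\kappa(\tau)=\tau$, or $\kappa(\tau)=\sqrt{\tau^2-j^2}$ with $j\in\{1,3\}$ and $m$ is supported in $\tau>j$. Then
\[
G(\xi)=\int e^{-ix(\xi+\kappa(\omega))}m(\omega,x)\,dx\quad\text{satisfies}\quad[G]^2\lesssim L\|m\|\,\|\partial_\tau m\|.
\]
\end{lem}
\begin{proof}
Let $\hat m(\tau,\zeta)$ be the Fourier transform in $x$. Then $G=\hat m(\omega,\zeta(\xi))$ with $\zeta(\xi)=\xi+\kappa(\omega)$. Both $\omega$ and $\zeta$ are monotone on each half line, where defined. By \eqref{var} and the chain rule,
\[
[G]^2\lesssim\int\sup_\zeta|\hat m|\,\sup_\zeta|\partial_\tau\hat m|\,d\tau+\int\sup_\tau|\hat m|\,\sup_\tau|\partial_\zeta\hat m|\,d\zeta .
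\]
For the first integral use Cauchy--Schwarz in $x$. For the second, use $\int\sup_\tau|\hat m|^2d\zeta\lesssim\|m\|\|\partial_\tau m\|$ and the same inequality for $xm$.
\end{proof}

Let $H$ be supported where $|x|\lesssim L$ and $|t-x|\lesssim\ell$. Let $\psi(\tau)$ be a smooth cutoff with $|\psi|\lesssim1$ and $|\psi'|\lesssim\ell$. Taking $m=\psi e^{ix\tau}\widetilde H$ and $\kappa=\tau$, we get
\begin{equation}\label{strip}
[\psi(\omega)\G H]\lesssim(L\ell)^{1/2}\big\|(\widetilde H,\widetilde{H'})\big\|_{L^2(\operatorname{supp}\psi\times\R)},\qquad H'=\frac{t-x}\ell H .
\end{equation}

\subsection{Decomposition of the slab}
By reflection it suffices to prove Proposition \ref{key} for the part of $S$ where $x>0$. Inside the light cone put $\Omega=\partial_t\rho=t/\rho$. For dyadic $b$ with $T^{-1}\le b\le T^{1/2}$ let
\[
\Sigma_b=\{(t,x)\in S:\ 0<x<t,\ b\le\Omega-1<2b\},
\]
omitting the lower bound on $\Omega-1$ when $b=T^{-1}$. On the rest of $S\cap\{x>0\}$ we have $t-x\le1$. Divide it into the sets $E_\ell$ where $\ell\le x-t<2\ell$, for $\ell=2,4,\dots$, and a remaining set $E_1$. Each of these sets meets every line $x=\mathrm{const}$ in an interval.

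On $E_\ell$ take $L=T+\ell$. By \eqref{boot} and Lemma \ref{energy}, we have there $|u|^2\lesssim\ep_1^2/L$ and $|u|\lesssim\ep_1/\ell$, and also $\|(u,\partial_tu)\|_{L^2(E_\ell)}\lesssim\ep_1T^{1/2}/\ell$. So \eqref{var} shows that $H=\1_{E_\ell}\beta_\infty u^3$ satisfies
\[
\int\big([H(\cdot,x)]^2+[H'(\cdot,x)]^2\big)dx\lesssim\ep_1^6T^{-2\gamma}L^{-1}\ell^{-2}.
\]
By \eqref{strip}, $N^{1/2}[\G_NH]\lesssim\ep_1^3T^{-\gamma}\ell^{-1/2}$, which is summable in $\ell$.

There are $O(\log2T)$ sets $\Sigma_b$, so we may fix one, $\Sigma=\Sigma_b$. Put
\[
M=\max(1,b),\qquad v=\min(1,b^{1/2}),\qquad L=vT,\qquad\ell=T/M^2 .
\]
Then $b=v^2M$, $\ell\ge1$ and $\ell b\ge1$. Let $\Sigma'=\{(t+h,x):(t,x)\in\Sigma,\ 0\le h\le\ell\}$. On $\Sigma'$,
\[
x\lesssim L,\qquad t-x\sim\ell,\qquad\Omega\sim M,\qquad|\partial_t\Omega|=x^2/\rho^3\lesssim b/\ell,
\]
and $\Omega-1\sim b$ if $b>T^{-1}$. For $\lambda\ge1/\ell$ define
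\[
\sigma(\lambda)=(M+\lambda)\min(1,\lambda/b).
\]

\subsection{Time regularity of the amplitude}
\begin{lem}\label{amp}
Let $V=e^{-i\rho}U$ and $\lambda\ge1/\ell$. For $0<h\le1/\lambda$,
\[
\big\|(\1_\Sigma V)(t+h,x)-(\1_\Sigma V)(t,x)\big\|\lessapprox\ep_1T\,\big(L\ell\,\sigma(\lambda)\big)^{-1/2}.
\]
\end{lem}
\begin{proof}
We claim that one can write $V=V^\flat+V^\sharp$ on $\Sigma$ with
\begin{equation}\label{Kf}
\|V^\sharp\|_{L^2(\Sigma)}+\lambda^{-1}\|\partial_tV^\flat\|_{L^2(\Sigma)}\lessapprox
\begin{cases}\ep_1M\lambda^{-1/2}&\text{always},\\ \ep_1v^{1/2}\lambda^{-1/2}&\text{if }\lambda\le b<1.\end{cases}
\end{equation}
The ends of the vertical sections of $\Sigma$ add $O((hL)^{1/2}\|V\|_\infty)=O(\ep_1v^{1/2}\lambda^{-1/2})$ to the difference in the lemma. Since $T(L\ell)^{-1/2}=Mv^{-1/2}$, the claim proves the lemma for $\lambda\le b$ and for $\lambda\ge M$. For $b\le\lambda\le M$ we have $\sigma(\lambda)\sim\sigma(b)$, and the case $\lambda=b$ applies.

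By \eqref{Qb}, placing $e^{-i\rho}Q$ entirely in $V^\sharp$ or entirely in $V^\flat$ costs $\lessapprox\ep_1\min(1,M/\lambda)$. This is acceptable in both cases of \eqref{Kf}.

For $W$, take $R\ge1$ and put
\[
f^\flat=\chi(x/R)f,\qquad\Pi=e^{it\Lambda}\chi(x/R)e^{-it\Lambda},\qquad W^\flat=\Pi W=e^{it\Lambda}f^\flat .
\]
By \eqref{boot},
\[
\|W-W^\flat\|_{L^2(S)}\lessapprox\ep_1(T/R)^{1/2},\qquad\|\jb x^n\Lambda f^\flat\|_2\lessapprox\ep_1R^{n-1/2}\quad(n=1,2).
\]
We must estimate $e^{i\rho}\partial_t(e^{-i\rho}W^\flat)=i(\Lambda-\Omega)W^\flat+\Pi\N$. Factor
\[
\omega-\Omega=r\Big(\omega'-\frac xt\Big)\Big(\omega'+\frac xt\Big),\qquad r=\frac{\omega^2\Omega^2}{\omega+\Omega}.
\]
The last factor is $t^{-1}\partial_\xi(t\omega+x\xi)$, so
\begin{equation}\label{ibp}
(\Lambda-\Omega)W^\flat=\frac i{2\pi t}\int e^{i(t\omega+x\xi)}\partial_\xi\Big[r\Big(\omega'-\frac xt\Big)\hat f^\flat\Big]d\xi .
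\end{equation}
We have $|r|\lesssim M^2\omega$ and $|\partial_\xi r|+|r\omega''|\lesssim M^2$, and the same bounds for $M\partial_\Omega r$. After separating variables, the $L^2_x$ norm of \eqref{ibp} on a time slice of $\Sigma$ is $\lessapprox\ep_1R^{1/2}/\ell$. By \eqref{Nb}, $\Pi\N$ obeys this bound too. The choice $R=\ell\lambda$ gives the first case of \eqref{Kf}.

In the second case $M=1$, and we choose $R=T\lambda/v$, so that $1/v\le R\le vT$. It suffices to improve the $L^2_x$ bound to $\ep_1vR^{1/2}/T$. In the term of \eqref{ibp} containing $\partial_\xi\hat f^\flat$, write $\omega'-x/t=(\omega'+x/t)-2x/t$, and integrate by parts once more in the first piece. This term is then
\[
\lessapprox\ep_1\big(R^{3/2}/T^2+vR^{1/2}/T\big)\lesssim\ep_1vR^{1/2}/T.
\]
After separating variables, what is left is $\Pi\N$ and terms $T^{-1}m(D)\Pi W$ with $m$ and $m'$ bounded. Since $\omega'$ is Lipschitz, the commutator $[x,\Pi]$ has norm $t\|[\omega'(D),\chi(x/R)]\|\lesssim T/R\le L$ on $L^2$. Hence $\Pi$, like $m(D)$, is uniformly bounded on $L^2(\jb{x/L}^{-2}dx)$. By \eqref{boot}, \eqref{Nb} and \eqref{Qb},
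\[
\big\|\jb{x/L}^{-1}(T^{-1}W,\N)\big\|_2\lesssim\ep_1L^{1/2}T^{-3/2}=\ep_1v^{1/2}/T\le\ep_1vR^{1/2}/T .\qedhere
\]
\end{proof}

\subsection{Oscillatory sources}
\begin{lem}\label{osc}
Let $j\in\{\pm1,\pm3\}$ and $\lambda\ge1/\ell$. If $A$ is supported in $\overline{\Sigma'}$ and $\|A\|+\lambda^{-1}\|\partial_tA\|\le1$, then
\[
N[\G_N(e^{ij\rho}A)]^2\lesssim L\ell\min(N,\sigma(\lambda)).
\]
\end{lem}
\begin{proof}
Let $H=e^{ij\rho}A$. The function $(t-x)A/\ell$ satisfies the hypothesis on $A$ up to a constant, so in \eqref{strip} we need only discuss $H$. The bound $L\ell N$ is immediate from \eqref{strip}. If $\lambda\ge b$, then $\|\partial_tH\|\lesssim M+\lambda$ gives $N\|\widetilde H\|^2_{L^2(\tau\sim N)}\lesssim M+\lambda=\sigma(\lambda)$, and \eqref{strip} applies again.

Now let $\lambda<b$. Then $b>T^{-1}$ and $\sigma(\lambda)\sim M\lambda/b$. If $j<0$, set $\psi=0$. If $j>0$, set $\psi(\tau)=\psi_1((\tau-j)/b)$, where $\psi_1\in C_c^\infty(0,\infty)$ equals $1$ on $[1/C,C]$ for a large absolute $C$. Note that $|\psi'|\lesssim1/b\le\ell$.

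\emph{Away from the stationary frequencies.} On the support of $(1-\psi)\varphi_N$ we have $|\tau-j\Omega|\gtrsim b_N:=b\max(1,N/M)$, and
\[
\widetilde H=i\int e^{i(j\rho-t\tau)}\,\partial_t\Big(\frac A{j\Omega-\tau}\Big)dt .
\]
Here $\Omega$ ranges over an interval of length $O(b)$, and $|\partial_t\Omega|\lesssim b\lambda$. Separating variables, we see that $\widetilde H$ has $L^2$ norm $O(\lambda/b_N)$ on this support. Since $N(\lambda/b_N)^2\le M\lambda/b$, \eqref{strip} gives the required bound.

\emph{The stationary frequencies.} If $\psi\varphi_N\ne0$, then $j>0$ and $N\sim M$. We use Lemma \ref{avg} with $\kappa=\sqrt{\tau^2-j^2}$ and $m=\psi\varphi_Ne^{ix\kappa}\widetilde H$. Clearly $\|m\|\lesssim1$. Since $\kappa'(j\Omega)=t/x$,
\[
x\kappa'(\tau)-t=x\,q(\tau,\Omega)\,(\tau-j\Omega),\qquad q=\frac{\kappa'(\tau)-\kappa'(j\Omega)}{\tau-j\Omega}.
\]
The factor $\tau-j\Omega$ is the time derivative of $t\tau-j\rho$. Hence
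\[
\partial_\tau\big(e^{ix\kappa}\widetilde H\big)=xe^{ix\kappa}\int e^{i(j\rho-t\tau)}\,\partial_t(qA)\,dt .
\]
For $\tau-j\sim b$ we have $\kappa\sim vM$ and $\kappa''=-j^2\kappa^{-3}$, so $|\partial_\Omega^nq|\lesssim(vM)^{-3}b^{-n}$. Also $L(vM)^{-3}=\ell/b$. Separating variables gives
\[
\|\partial_\tau m\|\lesssim1/b+\ell\lambda/b\lesssim\ell\lambda/b.
\]
By Lemma \ref{avg}, this part contributes $O(ML\ell\lambda/b)=O(L\ell\sigma(\lambda))$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{key}]
Write $\1_\Sigma\beta_\infty u^3=\sum_je^{ij\rho}A^j$, where each $A=A^j$ is $\1_\Sigma\beta_\infty$ times a cubic monomial in $V,\bar V$. The coefficient $\beta_\infty$ does not depend on $t$. So Lemma \ref{amp} and \eqref{boot} give
\[
\sup_{0<h\le1/\lambda}\|A(t+h,x)-A(t,x)\|\lessapprox e_\lambda:=\ep_1^3T^{-\gamma}\big(L\ell\sigma(\lambda)\big)^{-1/2}.
\]
Since the vertical sections of $\Sigma$ have length $O(\ell)$, also $\|A\|\lessapprox e_{1/\ell}$.

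Let $\vartheta\in C_c^\infty(0,1)$ have integral one and put $\vartheta_\lambda(t)=\lambda\vartheta(\lambda t)$. Convolving in time, set $A_{1/\ell}=\vartheta_{1/\ell}*A$ and $A_\lambda=(\vartheta_\lambda-\vartheta_{\lambda/2})*A$ for $\lambda=2/\ell,4/\ell,\dots$. These functions sum to $A$, are supported in $\overline{\Sigma'}$, and satisfy $\|A_\lambda\|+\lambda^{-1}\|\partial_tA_\lambda\|\lessapprox e_\lambda$. By Lemma \ref{osc},
\[
N^{1/2}[\G_N(e^{ij\rho}A)]\lessapprox\ep_1^3T^{-\gamma}\sum_\lambda\min\big(1,N/\sigma(\lambda)\big)^{1/2}.
\]
For $N\le T^4$ the sum is $O(\log2T)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{A resonant construction}

We prove Theorem \ref{counter}. The notation of Section \ref{secvar} is no longer in force, apart from $\Omega=t/\rho$ and $\G$. Now $\alpha_0=\beta_0=0$, so $f=e^{-it\Lambda}U$. All coefficients will satisfy $|\beta|\le2$. We fix a ball of data so small that the energy is coercive and the solutions are global for all such coefficients. We build $\beta$ from oscillating pieces far apart, each of which reflects a little of the outgoing wave coherently.

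\subsection{Preliminaries}
We need stationary phase for $H^1$ amplitudes.

\begin{lem}\label{sp}
Let $\psi$ be a real phase on a compact interval $I$, with $|I|$, $\|1/\psi''\|_\infty$ and $\|\psi\|_{C^{10}}$ at most $N$. Let $\|A\|_{H^1}\le1$, with $A$ supported in an interval $I'\subset I$ at distance at least $1/N$ from $\partial I$. For $t\ge2$ put
\[
E(z)=t^{1/2}\int e^{it(\psi(y)-yz)}A(y)\,dy.
\]
For $z=\psi'(y_z)$ with $y_z\in I$, put $B=e^{-it(\psi(y_z)-y_zz)}E$ and $B_0=(2\pi i/\psi''(y_z))^{1/2}A(y_z)$. Then, on $\psi'(I)$,
\[
\|B\|_{H^1}+t^{1/2}\|B-B_0\|_2+t^{1/4}\|B-B_0\|_\infty\lesssim N^C\log t .
\]
On the set where $\operatorname{dist}(z,\psi'(I'))\ge N^{-3}$, we have $t\|E\|_2+t^{1/2}\|E\|_\infty\lesssim N^C$.
\end{lem}
\begin{proof}
The map $A\mapsto E$ is bounded on $L^2$ by Plancherel's theorem. The last assertion follows from one integration by parts and separation of variables. So does the $H^1$ bound, because differentiating $B$ produces the factor $t(y-y_z)$, a smooth multiple of $t(\psi'(y)-z)$.

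Let $\chi_1$ be a cutoff in $I$ equal to $1$ on $I'$, and write $A=\chi_1A(y_z)+\chi_1(A-A(y_z))$. Ordinary stationary phase applies to the first term. In the second, integrate by parts where $|y-y_z|\ge t^{-1/2}$. The result is at most $CN^Ct^{-1/2}\log t$ times the Hardy--Littlewood maximal function of $A'$ at $y_z$. This gives the $L^2$ bound, and the $L^\infty$ bound follows by interpolation.
\end{proof}

Fix nonzero $C_c^\infty$ data in the ball. Call $\beta\in C_c^\infty$ \emph{$K$-good} if its solution satisfies $|u|\le Kt^{-1/2}$ for all $t\ge1$.

\begin{lem}\label{qual}
If $\beta$ is $K$-good, there is $f_\infty\ne0$ such that $\omega^2\hat f(t)\to\omega^2\hat f_\infty$ in $L^\infty$ and $|\mathcal Af_\infty|\le K$. Moreover, with constants depending on the solution,
\[
\|f(t)-f_\infty\|_{H^1}\lesssim t^{-3/4},\qquad\|xf(t)\|_{H^1}+\|f(t)\|_{H^n}\lesssim_n\log^n2t\quad(n\ge1).
\]
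\end{lem}
\begin{proof}
The $H^n$ bounds follow by induction from $\|\partial_tf\|_{H^{n+1}}\lesssim t^{-1}\|f\|_{H^n}$. By interpolation $\|\partial_xu\|_\infty\lesssim t^{-1/5}$, so $\|\omega^2\partial_t\hat f\|_\infty\lesssim\|\beta u^3\|_{W^{1,1}}$ is integrable in time. Let $G=\G(\1_S\beta u^3)$. By \eqref{low}, $\|G\|_2\lesssim T^{-3/4}$. Also $\|G'\|_2\lesssim1$, because $\|\omega'\widehat{th}(\omega)\|_{L^2_\xi}\lesssim\|th\|_2$. Summing over $T$ gives the other two bounds.

Conservation of energy shows that $f_\infty\ne0$. Frequencies above a small power of $t$ are negligible. So Lemma \ref{sp} gives $t^{1/2}u=\Re(e^{i\rho}\mathcal Af_\infty(x/t))+o(1)$ along each timelike ray, and hence $|\mathcal Af_\infty|\le K$.
\end{proof}

For a $K$-good $\beta$ and an open interval $J\Subset(0,\infty)$ put
\[
h=i\omega\hat f_\infty,\qquad\mathcal M(\beta)=\sup_{k\in J}\big(|h(k)|+|h(-k)|\big).
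\]
By Lemma \ref{qual}, $h$ is continuous and $\mathcal M(\beta)\le2\sqrt{2\pi}K$.

\begin{prop}\label{step}
There is $c_*=c_*(K,J)>0$ with the following property. Let $\beta_*$ be $K$-good with $\mathcal M(\beta_*)>0$. For all large $R$ there is $\beta_R\in C_c^\infty$, supported in $|x|\ge R$, such that either $\beta_*+\beta_R$ is not $K$-good, or
\[
\mathcal M(\beta_*+\beta_R)\ge\mathcal M(\beta_*)+c_*\mathcal M(\beta_*)^3 .
\]
Moreover $|\beta_R^{(n)}|\le C_n/\log(2+|x|)$, with absolute constants $C_n$ and $C_0=1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{counter}]
Take a countable dense set of nonzero $C_c^\infty$ data in the ball, and enumerate all pairs of such a datum and an integer $K$. Start from $\beta=0$ and treat the pairs in turn. If the current coefficient is $K$-good, choose $J$ with $\mathcal M>0$ and apply Proposition \ref{step} repeatedly, adding pieces with disjoint supports. Since $\mathcal M$ is bounded on $K$-good coefficients, after finitely many steps $t^{1/2}|u|>K$ at some point. Place all later pieces outside the backward light cone of that point, with supports tending to infinity.

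For the limiting coefficient, $t^{1/2}|u|$ is unbounded for every datum in the dense set. For each $K$, the set of data with $\sup t^{1/2}|u|>K$ is open. Their intersection is the required $G_\delta$ set.
\end{proof}

\subsection{Proof of Proposition \ref{step}}
Let $u_*,f,h$ correspond to $\beta_*$. Choose $k_0\in J$ that nearly attains $\mathcal M(\beta_*)$. After a reflection we may assume $|h(-k_0)|\ge|h(k_0)|$. Put $\omega_0=\jb{k_0}$ and $y_0=k_0/\omega_0$. Fix a nonzero $\vartheta\in C_c^\infty(0,1)$ with $0\le\vartheta\le1$, and set
\[
\beta_R=\delta_0\,b(x)\cos(2k_0x+\theta),\qquad b(x)=\frac{\1_{x>0}}{\log R}\,\vartheta\Big(\frac{\log(x/R)}{c\log R}\Big).
\]
Here $c=c(K)$ and $\delta_0=\delta_0(K,J)\le\frac13e^{-2\sup J}$ are small, and $\theta$ is chosen below. The function $b$ is supported in $[R,R^{1+c}]$, and $c_0:=\int b\,dx/x=c\int\vartheta$ does not depend on $R$. The stated bounds on $\beta_R$ hold for large $R$.

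Assume that $\beta_*+\beta_R$ is $K$-good, with solution $u=u_*+w$. For large $R$, $w=0$ when $t\le R/2$. In Steps 1--4 we take $R/2\le t\le T_R:=R^{1+3c}$. We write $A\prec B$, or $A=O^*(B)$, if $|A|\le C'R^{Cc}B$, where $C$ depends only on $K$ and $C'$ does not depend on $R$. We choose $c$ so that $Cc<1/100$ at every occurrence.

\smallskip
\emph{Step 1: the unperturbed solution.} Let $g=\chi(D/R^c)f(R)$ and $a_1=\mathcal Ag$. By Lemma \ref{qual}, $a_1\to\mathcal Af_\infty$ uniformly as $R\to\infty$. By Lemmas \ref{qual} and \ref{sp},
\[
\|u_*-v\|_2\prec R^{-3/4},\qquad v=t^{-1/2}\Re\big(e^{i\rho}V(t,x/t)\big),
\]
where $V$ and $a_1$ are supported in $\Omega\lesssim R^c$ and
\[
\|(V,a_1)\|_{H^1}+R^{1/2}\|V-a_1\|_2+R^{1/4}\|V-a_1\|_\infty\prec1 .
\]
Let $\zeta(t,x)$ satisfy $\zeta\prec1$ and $\partial_x\zeta\prec\Gamma/R$, where $\Gamma\ge1$. Lemma \ref{sp} with $\psi=j\sqrt{1-y^2}$ gives
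\begin{equation}\label{cube}
\widehat{\zeta v^3}(\xi)=\frac1t\sum_{j=\pm1,\pm3}e^{itj\jb{\xi/j}}\zeta(t,ty_j)\,d_j(\xi)+\mathcal E,\qquad y_j=-\frac{\xi/j}{\jb{\xi/j}},
\end{equation}
with $\|\mathcal E\|_2\prec\Gamma R^{-3/2}$ and $\|\mathcal E\|_\infty\prec\Gamma R^{-5/4}$. The functions $d_j$ do not depend on $t$, are $O^*(1)$, and are supported in $|\xi|\lesssim R^c$. Moreover
\begin{equation}\label{d1}
|d_1(-k_0)|=\tfrac38\sqrt{2\pi}\,\omega_0^{-3/2}|a_1(y_0)|^3\longrightarrow\tfrac3{16\pi}|h(-k_0)|^3 .
\end{equation}

\smallskip
\emph{Step 2: the size of the perturbation.} We claim that
\begin{equation}\label{wb}
\|(w,\partial_tw)\|_{H^1\times L^2}\prec R^{-1/2}.
\end{equation}
The equation is $(\Box+1)w=\beta_Ru_*^3+(\beta_*+\beta_R)(u^3-u_*^3)$. The last term is bounded by $6K^2|w|/t$. By Gronwall's inequality it suffices to bound the Duhamel integral of $\beta_Ru_*^3$, and by Step 1 we may replace $u_*$ by $v$.

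Use \eqref{cube} with $\zeta=b$ and $\Gamma=1$. The error $\mathcal E$ is acceptable. The main terms lead to integrals
\[
d_j(\xi)\int e^{it\Phi}b(ty_j)\,\frac{dt}t\prec\jb{R\Phi}^{-1},\qquad\Phi=j\jb{\xi/j}-\jb{\xi\pm2k_0}.
\]
Multiplying $\Phi$ by $j\jb{\xi/j}+\jb{\xi\pm2k_0}$ gives $j^2-1-4k_0^2\mp4k_0\xi$. Hence $|\Phi|\gtrsim R^{-c}|\xi-\xi_*|$ on the support of $d_j$, for some $\xi_*$. The $L^2_\xi$ norm of these integrals is therefore $\prec R^{-1/2}$, which proves \eqref{wb}.

\smallskip
\emph{Step 3: a test function.} Let $\nu\in C_c^\infty(-1,1)$ be even and nonnegative, with integral one. Put $Y=R^{1+2c}$, and choose unimodular $c_\pm$ with $c_\pm h(\mp k_0)\ge0$. Let $a_2$ be $a_1$ mollified at scale $R^{-1/10}$. Then $|a_2|\le2K$ and $\|V-a_2\|_\infty\prec R^{-1/20}$. Define
\[
\phi=e^{-i\omega_0t}\big(\phi_+e^{ik_0x}+\phi_-e^{-ik_0x}\big)
\]
by solving backwards the transport system
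\begin{equation}\label{tr}
-2i\omega_0(\partial_t\pm y_0\partial_x)\phi_\pm=qe^{\pm i\theta}\phi_\mp,\qquad q=\frac{3\delta_0}{4t}\,b(x)|a_2(x/t)|^2,
\end{equation}
with $\phi_\pm=\phi_\pm^0:=c_\pm\hat\nu((x\mp y_0t)/Y)$ at $t=T_R$.

Since $t\ge x$ on the support of $q$, the integral of $q$ along any characteristic is at most $3\delta_0K^2c_0/y_0$. For small $\delta_0$, iteration gives
\begin{equation}\label{near}
|\phi_\pm-\phi^0_\pm|\le\tfrac14 .
\end{equation}
For $n\le2$ we have $\partial^nq\prec R^{-1-9n/10}$, and differentiating \eqref{tr} gives $\partial^n\phi_\pm\prec R^{-9n/10}$. As $\phi_\pm=\phi_\pm^0$ for $|x|\ge2T_R$, also $\|\partial^n\phi_\pm\|_2\prec R^{1/2-9n/10}$. We claim that
\begin{equation}\label{adj}
\iint w\,\big(3\beta_Ru_*^2\phi-(\Box+1)\phi\big)\,dx\,dt=o(1).
\end{equation}
By Step 1 and \eqref{wb}, replacing $u_*^2$ by $\frac1{2t}\big(|a_2|^2+\Re(e^{2i\rho}a_2^2)\big)$ costs $O^*(R^{-1/20})$. The terms $\Box\phi_\pm$ cost $O^*(R^{-4/5})$. After the cancellation given by \eqref{tr}, we are left with integrals $\iint we^{i\Psi}A$. Here $A$ is supported in $\Omega\lesssim R^c$, $\partial^lA\prec R^{-1-9l/10}$ for $l\le2$, and
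\[
\Psi=n\rho-\omega_0t+mk_0x,\qquad(n,m)\in\{(0,\pm3)\}\cup\big(\{\pm2\}\times\{\pm1,\pm3\}\big).
\]
In terms of $z=\operatorname{artanh}(x/t)$,
\[
P:=1-\Psi_t^2+\Psi_x^2=(m^2-1)k_0^2-n^2+2n(\omega_0\cosh z-mk_0\sinh z).
\]
Thus $e^zP$ is a nonzero polynomial in $e^z$ of degree at most two. So $1/P\prec R^{1/10}$ outside two $z$-intervals of length $R^{-1/20}$.

Cut $A$ smoothly at that scale. By Cauchy--Schwarz and \eqref{wb}, the part near these intervals contributes $O^*(R^{-1/40})$. For the other part,
\[
e^{i\Psi}A=(\Box+1)(e^{i\Psi}A/P)+O^*(R^{-9/5})\1_{|x|<t}.
\]
Move $\Box+1$ onto $w$, and use \eqref{wb} and $\|(\Box+1)w\|_2\lesssim1/t$. This part contributes $O^*(R^{-2/5})$, which proves \eqref{adj}.

\smallskip
\emph{Step 4: the reflected wave.} Let $\mathcal I=\int(\phi\,\partial_tw-w\,\partial_t\phi)\,dx$ at $t=T_R$. By Green's identity, $\mathcal I$ is the left side of \eqref{adj} plus
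\[
\iint\big(\beta_Ru_*^3+\beta_R(3u_*w^2+w^3)+\beta_*(u^3-u_*^3)\big)\phi\,dx\,dt .
\]
The last two terms contribute $O^*(R^{-1/2})$, by \eqref{wb}, the bound $|w|\le2Kt^{-1/2}$, and the compact support of $\beta_*$. Hence $\mathcal I=\iint\beta_Rv^3\phi+o(1)$.

Apply \eqref{cube} with $\zeta=b\phi_\pm$ and $\Gamma=R^{1/10}$, at $\xi=-mk_0$ for $m=\pm1,\pm3$. The error integrates to $O^*(R^{-3/20})$. The time frequency $j\jb{mk_0/j}-\omega_0$ vanishes only if $j=1$ and $m=\pm1$. All other terms are $o(1)$ by integration by parts. The term $j=1$, $m=-1$ vanishes because $b(-y_0t)=0$. Therefore
\[
\mathcal I=\frac{\delta_0}2e^{i\theta}d_1(-k_0)\int b(y_0t)\,\phi_-(t,y_0t)\,\frac{dt}t+o(1).
\]
In this integral $t\lesssim R^{1+c}=o(Y)$, so $\phi_-^0=c_-+o(1)$. Choose $\theta$ so that $e^{i\theta}d_1(-k_0)c_->0$. By \eqref{near} and \eqref{d1},
\begin{equation}\label{gain}
\Re\mathcal I\ge\frac{3\delta_0c_0}{64\pi}|h(-k_0)|^3-o(1).
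\end{equation}

\smallskip
\emph{Step 5: passage to $t=\infty$.} Let $\nu_R(k)=Y\nu(Y(k-k_0))$, and consider the free wave
\[
\phi^{\rm f}=\sum_\pm c_\pm\int e^{-i(t\jb k\mp kx)}\nu_R(k)\,dk .
\]
By Taylor expansion of $\jb k$, the Cauchy data of $\phi^{\rm f}$ and $\phi$ at $t=T_R$ differ by $O^*(R^{-1/2})$ in $L^2\times L^2$. For $t\ge T_R$ and $|x|\le R^{1+c}$, integration by parts gives $|\phi^{\rm f}|\lesssim_n(Y/t)^n$ for every $n$. The function $(\Box+1)w$ is bounded and supported in $|x|\le R^{1+c}$. So Green's identity on $t\ge T_R$ gives
\[
\mathcal I+o(1)=\lim_{t\to\infty}\int(\phi^{\rm f}\partial_tw-w\,\partial_t\phi^{\rm f})\,dx=\sum_\pm c_\pm\int(h_R-h)(\mp k)\,\nu_R(k)\,dk,
\]
where $h_R$ corresponds to $\beta_*+\beta_R$. For large $R$, $\nu_R$ is a probability density supported in $J$. Since $h$ is continuous,
\[
\mathcal M(\beta_*+\beta_R)\ge|h(k_0)|+|h(-k_0)|+\Re\mathcal I-o(1).
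\]
We may choose $k_0$ so that $|h(k_0)|+|h(-k_0)|$ is as close to $\mathcal M(\beta_*)$ as we like, and then $|h(-k_0)|\ge\mathcal M(\beta_*)/3$. The proposition now follows from \eqref{gain}. \qed

\end{document}
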